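\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=(\roman*),leftmargin=*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fol}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Finiteness of isoparametric foliations]{An elementary proof of finiteness for isoparametric foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krannich, Lytchak, and Radeschi showed that isoparametric foliations of closed $n$-manifolds with bounded geometry and finite fundamental group fall into finitely many types, up to foliated diffeomorphism if $n\neq5$ and up to foliated homeomorphism if $n=5$. We give a short proof by comparison geometry and calculus, without limit spaces, homeomorphism groups, or smoothing theory. It yields foliated diffeomorphisms in every dimension, including five.
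\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian manifold. A nonconstant smooth function $f\colon M\to\RR$ is \emph{transnormal} if
\[
\|\nabla f\|^2=b(f)
\]
for some smooth function $b$ on $f(M)$. It is \emph{isoparametric} if moreover $\Delta f$ is a continuous function of $f$. The components of the level sets of $f$ are the leaves of a \emph{transnormal}, respectively \emph{isoparametric}, \emph{foliation} $\fol$, and a leaf of codimension at least two is \emph{singular}. The classical theory concerns space forms \cite{Car38,Mun80}, and its foundations in general Riemannian manifolds are due to Wang \cite{Wan87}. Recently, Krannich, Lytchak, and Radeschi \cite{KLR25} found an analogue of Cheeger's finiteness theorem \cite{Che70} for these foliations.

The purpose of this note is to give an elementary proof of their theorem, in the following stronger form. A diffeomorphism is \emph{foliated} if it maps leaves onto leaves.

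\begin{theorem}\label{T:main}
Let $n$ be any dimension and let $\kappa,\nu,r>0$. Up to foliated diffeomorphism, only finitely many isoparametric foliations occur on closed connected Riemannian manifolds $(M,g)$ that have finite fundamental group and satisfy
\begin{equation}\label{E:bounds}
\dim(M)=n,\quad |\sec(M,g)|<\kappa,\quad \vol(M,g)>\nu,\quad \diam(M,g)<r.
\end{equation}
\end{theorem}

\begin{remark}\
\begin{enumerate}
\item For $n\neq5$ this is \cite[Theorem 1.1]{KLR25}. For $n=5$, that theorem gives finiteness only up to foliated homeomorphism.
\item As in \cite{KLR25}, the proof covers all transnormal foliations, and finiteness of $\pi_1(M)$ can be traded for the existence of a singular leaf.
\item Finiteness theorems in the same spirit are known for Riemannian submersions \cite{Tap00}, isometric actions \cite{Har16}, and submanifolds \cite{GW16}.
\item Besides textbook material, we use two results without proof: Wang's theorem that the extremal level sets of a transnormal function are submanifolds, and Cheeger's lower bound for the injectivity radius.
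\end{enumerate}
\end{remark}

\subsection*{On the earlier proof}
The argument of \cite{KLR25} begins by bounding the length of the leaf space from below and by matching the two extremal leaves of nearby foliations. We keep this plan. In \cite{KLR25}, the matching takes place in a Cheeger--Gromov limit of low regularity and uses the structure theory of submetries \cite{KL22}. Each manifold is then cut into two disc bundles, and the gluing maps are compared. These maps are only shown to converge uniformly. Local contractibility of homeomorphism groups \cite{Cer69} is therefore used to make them topologically isotopic, and smoothing theory \cite{KS77} and the finiteness of the groups of homotopy spheres \cite{KM63} are used to return to the smooth category. The last step excludes $n=5$.

We compare functions instead of gluing maps, and need none of these tools.

\subsection*{Sketch of the proof}
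After a bounded rescaling, the leaves are the level sets of a function $\rho\colon M\to[0,\pi]$ with
\[
\rho=d(-,L^-)=\pi-d(-,L^+)
\]
for two leaves $L^\pm$. The second expression shows that $\rho$ is uniformly semiconvex away from $L^+$, \emph{even along $L^-$}. This one estimate drives the proof.

We embed all the manifolds in a fixed Euclidean ball. By the pigeonhole principle, it is enough to compare two functions $\rho_0$ and $\rho_1$ whose graphs are close. Semiconvexity bounds the reach of the leaves $L_i^\pm$ from below, so an explicit formula in nearest-point projections gives a diffeomorphism $\phi\colon M_0\to M_1$ that matches them. Semiconvexity also shows that $\rho_1\circ\phi$ increases along the gradient lines of $\rho_0$. Hence linear interpolation between $\cos\rho_0$ and $\cos(\rho_1\circ\phi)$ creates no new critical points, and Moser's method corrects $\phi$ to a foliated diffeomorphism.

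\section{Preliminaries}\label{S:prelim}

From now on, $(M,g)$ is a closed connected Riemannian manifold with distance $d$ and norm $\|\cdot\|$. Submanifolds are smooth, compact, and without boundary.

\subsection{Transnormal functions and height functions}\label{SS:height}
Let $\rho\colon M\to[0,\ell]$, $\ell>0$, be a continuous surjection that is smooth with $\|\nabla\rho\|=1$ away from $L^-\coloneqq\rho^{-1}(0)$ and $L^+\coloneqq\rho^{-1}(\ell)$. Then $\rho$ is $1$-Lipschitz. The integral curves of $\nabla\rho$ thus extend to minimizing geodesics $\gamma\colon[0,\ell]\to M$ with $\rho(\gamma(t))=t$, which we call \emph{gradient lines}. In particular,
\begin{equation}\label{E:dist}
\rho=d(-,L^-)=\ell-d(-,L^+).
\end{equation}
We call $\rho$ a \emph{height function of length $\ell$} if $L^-$ and $L^+$ are connected submanifolds, and we write $L\coloneqq L^-\cup L^+$. In this case the gradient lines meet $L^\pm$ orthogonally. Conversely, a unit speed geodesic that leaves $L^\pm$ orthogonally realizes the distance to $L^\pm$ for a short time, so it runs along a gradient line.

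The following reduction is known; compare \cite{Wan87,LY24}, \cite[Proposition 3.3]{DeV23}, and \cite[Section 2]{KLR25}. We derive it from \cite[Theorem A]{Wan87}, by which the set where a transnormal function on $M$ is minimal or maximal is a finite disjoint union of connected submanifolds.

\begin{lemma}\label{L:height}
Let $\fol$ be a transnormal foliation of $(M,g)$. If $\pi_1(M)$ is finite or $\fol$ has a singular leaf, then the leaves of $\fol$ are the level sets of a height function for which $L^-$ or $L^+$ is singular.
\end{lemma}

\begin{proof}
Let $f$ and $b$ define $\fol$, and let $(\alpha,\beta)$ be a component of $\{b>0\}$. Composing $f$ with a primitive of $b^{-1/2}$ gives a function with unit gradient on $f^{-1}(\alpha,\beta)$, so $\lambda\coloneqq\int_\alpha^\beta b^{-1/2}\le\diam(M)$. Hence $\alpha$ and $\beta$ are simple zeros of $b$. As $b\ge0$, this forces $f(M)=[\alpha,\beta]$. The function $\sigma\coloneqq\int_\alpha^f b^{-1/2}\colon M\to[0,\lambda]$ has the same level sets as $f$, and it has unit gradient away from $Z\coloneqq f^{-1}\{\alpha,\beta\}$.

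The gradient flow identifies $M\setminus Z$ with a finite union of cylinders $Q\times(0,\lambda)$, one for each component $Q$ of $\sigma^{-1}(\lambda/2)$. By \eqref{E:dist} for $\sigma$, their ends are the components of a punctured tubular neighbourhood of $Z$. So the leaf space $\Gamma$ is a finite connected graph, with an edge of length $\lambda$ for each $Q$ and a vertex for each component of $Z$. The valence of a vertex is the number of components of its normal sphere bundle, which is two for a two-sided hypersurface and one otherwise. Thus $\Gamma$ is a circle or an interval. Near a two-sided hypersurface in $Z$, the projection $\rho\colon M\to\Gamma$ is a signed distance function, so it is smooth with unit gradient there too.

If $\Gamma$ is a circle, then $\rho$ is a submersion with connected fibers. Then no leaf is singular and $\pi_1(M)$ surjects onto $\ZZ$, contrary to the hypothesis. So $\rho$ is a height function. If neither of $L^\pm$ is singular, then no leaf is, and the normal sphere bundles of $L^\pm$ are connected double covers. Hence $\pi_1(M\setminus L)$ has index two in both groups $\pi_1(M\setminus L^\mp)\cong\pi_1(L^\pm)$. By van Kampen's theorem, $\pi_1(M)$ surjects onto the infinite group $\ZZ/2*\ZZ/2$, which is again excluded.
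\end{proof}

\subsection{A criterion for foliated diffeomorphism}
The next lemma is an instance of Moser's path method \cite{Mos65}, familiar from proofs of the Morse--Bott lemma.

\begin{lemma}\label{L:moser}
Let $\rho_0$ and $\rho_1$ be height functions of length $\pi$ on $M$, for possibly different metrics, with the same $L^-$ and the same $L^+$. If $d\rho_1(\nabla\rho_0)>0$ on $M\setminus L$, then $\rho_1\circ\psi=\rho_0$ for some diffeomorphism $\psi$ of $M$.
\end{lemma}

\begin{proof}
In normal exponential coordinates around $L^\pm$ for the $i$th metric, $f_i\coloneqq\cos\rho_i$ is the function $v\mapsto\mp\cos\|v\|$. So $f_i$ is smooth on $M$ and critical along $L^\pm$, and its normal Hessian there is definite, with a sign independent of $i$. Put $f_t\coloneqq(1-t)f_0+tf_1$. It suffices to find a smooth family of vector fields $X_t$, $t\in[0,1]$, with
\begin{equation}\label{E:moser}
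df_t(X_t)=f_0-f_1.
\end{equation}
Indeed, its flow $\psi_t$ satisfies $\frac{d}{dt}(f_t\circ\psi_t)=0$, and we take $\psi=\psi_1$.

By a partition of unity, we need only solve \eqref{E:moser} locally on $M\times[0,1]$. Away from $L$ we have $df_t(\nabla\rho_0)<0$, so a multiple of $\nabla\rho_0$ will do. Near a point of $L$, take coordinates $(x,y)$ with $L=\{y=0\}$. The functions $u_a\coloneqq\partial f_t/\partial y_a$ vanish along $L$, where the matrix $(\partial u_a/\partial y_b)$ is definite. Hence $(x,u,t)$ are local coordinates in which $L\times[0,1]=\{u=0\}$. Since $f_0-f_1$ vanishes on this set, it equals $\sum_a\xi_au_a$ for smooth functions $\xi_a$. Then $X_t=\sum_a\xi_a\,\partial/\partial y_a$ solves \eqref{E:moser}.
\end{proof}

\subsection{Bounded geometry and Euclidean embeddings}\label{SS:bounded}
Suppose that $(M,g)$ satisfies \eqref{E:bounds}. A constant is \emph{uniform} if it depends only on $n,\kappa,\nu,r$, and $O(s)$ denotes a quantity whose norm is at most a uniform multiple of $s$.

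By Cheeger's estimate \cite{Che70}, the injectivity radius of $M$ has a uniform lower bound $i_0>0$. Fix a uniform $\delta\in(0,1]$ with $4\delta\le\min\{i_0,\pi/(2\sqrt\kappa)\}$. The Hessian and Rauch comparison theorems (see e.g.\ \cite{Pet16}) show that on each ball $B(p,4\delta)$
\begin{equation}\label{E:comparison}
\operatorname{Hess}\big(d(p,-)^2\big)=O(1)\qquad\text{and}\qquad\|d(\exp_p^{-1})\|\le2.
\end{equation}
Recall also that the gradient of $d(p,-)^2$ at a point $x$ of this ball is $-2\exp_x^{-1}(p)$.

We need two more standard facts, whose short proofs are included in Section~\ref{S:background}. The Euclidean norm is written $|\cdot|$.

\begin{lemma}\label{L:embedding}
There are uniform constants $N$ and $C\ge1$ and a smooth embedding $M\subset[-C,C]^N\subset\RR^N$ such that for all $x,z\in M$ and $v\in T_xM$,
\begin{gather}
C^{-1}d(x,z)\le|x-z|\le C\,d(x,z),\label{E:bilip}\\
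\exp_x(v)=x+v+O(\|v\|^2).\label{E:exp}
\end{gather}
\end{lemma}

Here $d$, $\exp$, and $\|\cdot\|$ still refer to $g$. By \eqref{E:bilip}, the norms $\|\cdot\|$ and $|\cdot|$ on $TM$ agree up to the factor $C$. We call a submanifold $A\subset\RR^N$ \emph{$C$-flat} if
\[
\dist(z-x,T_xA)\le C|z-x|^2\qquad\text{for all }x,z\in A.
\]
This is Federer's condition for $A$ to have reach at least $1/(2C)$ \cite[Theorem 4.18]{Fed59}.

\begin{lemma}\label{L:reach}
Let $A,B\subset\RR^N$ be $C$-flat submanifolds, where $C\geq 1$ is uniform.
\begin{enumerate}
\item The nearest-point projection $\Pi_A$ onto $A$ is well defined and smooth at all points within distance $1/(4C)$ of $A$, and $|d\Pi_A|\le2$ there.
\item Suppose that every point of $B$ is within distance $\eps$ of $A$, where $0<\eps\le1/(8C)$. If $x\in B$, $w\in T_xB$, and $|y-x|\le\eps$, then $(d\Pi_A)_y(w)=w+O(\sqrt\eps\,|w|)$.
\end{enumerate}
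\end{lemma}

\section{Proof of the main result}\label{S:proof}

By Lemma~\ref{L:height}, Theorem~\ref{T:main} is a consequence of the following statement.

\begin{theorem}\label{T:height}
Consider all height functions for which $L^-$ or $L^+$ is singular, on all closed connected Riemannian manifolds satisfying \eqref{E:bounds}. Their partitions into level sets fall into finitely many foliated diffeomorphism types.
\end{theorem}

\subsection{Proof of Theorem~\ref{T:height}}
The first step is a lower bound for the length. The idea of following a geodesic through its repeated visits to a singular leaf is taken from \cite[Proposition 3.2]{KLR25}. In place of the count of focal points used there, we use the Pr\"ufer angle of Sturm theory (compare \cite{Arn85}).

\begin{proposition}\label{P:length}
Let $\rho$ be a height function of length $\ell$ on a manifold of dimension $n\ge2$ with $\sec\le\kappa$, and let $k^\pm$ be the codimension of $L^\pm$. Then
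\[
\ell\ge\frac{(k^-+k^+-2)\,\pi}{2(n-1)\sqrt\kappa}.
\]
\end{proposition}

\begin{proof}
Rescale so that $\kappa=1$, and extend a gradient line to a geodesic $\gamma\colon\RR\to M$. By Section~\ref{SS:height}, it runs up and down gradient lines, crossing $L^-$ and $L^+$ alternately at the times in $\ell\ZZ$. At all other times, let $S=\pm\operatorname{Hess}\rho|_{\dot\gamma^\perp}$, where $\dot\gamma=\pm\nabla\rho$. In a parallel frame, $S$ satisfies the Riccati equation $S'+S^2+R=0$, with $R\le1$ the curvature operator along $\gamma$. The bounded function $\theta\coloneqq\tr\arctan S$ therefore satisfies
\[
\theta'=-\tr\big((1+S^2)^{-1}(S^2+R)\big)\ge-(n-1).
\]

Consider a crossing of $L^\pm$, shifted to time $0$. Split $\dot\gamma^\perp$ into $TL^\pm$ and its orthogonal complement, which has dimension $k^\pm-1$. The nearby level sets are tubes around $L^\pm$, so $S=J'J^{-1}$, where $J''+RJ=0$, $J(0)=1\oplus0$, $J'(0)=S_0\oplus1$, and $S_0$ is a shape operator of $L^\pm$. Taylor expansion of $J$ gives the usual tube formula
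\[
S(t)-(S_0\oplus t^{-1})\longrightarrow0\qquad\text{as }t\to0\text{ from either side}.
\]
So $\theta$ jumps up by $(k^\pm-1)\pi$ at the crossing. Over each period of length $2\ell$, it thus gains at least $(k^-+k^+-2)\pi-2\ell(n-1)$. As $\theta$ is bounded, this number cannot be positive.
\end{proof}

In Theorem~\ref{T:height} we therefore have $\pi/(2(n-1)\sqrt\kappa)\le\ell\le r$. Multiplying all lengths by $\pi/\ell$ changes the bounds \eqref{E:bounds} only by uniform factors, so \emph{we assume from now on that $\ell=\pi$}. We embed each manifold in $\RR^N$ by Lemma~\ref{L:embedding}. The key estimate is the following; its qualitative counterpart is the positive reach of the fibers of a submetry \cite{KL22}.

\begin{lemma}\label{L:convex}
After a uniform enlargement of $C$, the following hold.
\begin{enumerate}
\item If $\gamma$ is a gradient line, $x=\gamma(t)$ with $0\le t\le2$, and $v\in T_xM$, then
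\begin{equation}\label{E:convex}
\rho(\exp_xv)\ge\rho(x)+g(\dot\gamma(t),v)-C\|v\|^2.
\end{equation}
\item The submanifolds $M$, $L^-$, and $L^+$ of $\RR^N$ are $C$-flat.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $p\coloneqq\gamma(t+\delta)$, noting that $t+\delta\le3<\pi$. Since $\rho$ is $1$-Lipschitz,
\[
\rho\ \ge\ t+\delta-d(p,-)\ \ge\ t+\frac{\delta^2-d(p,-)^2}{2\delta}.
\]
The function on the right has value $t$ and gradient $\dot\gamma(t)$ at $x$, and its Hessian is $O(1)$ on $B(x,2\delta)$ by \eqref{E:comparison}. This gives \eqref{E:convex} for $\|v\|\le\delta$. For $\|v\|\ge\delta$, the Lipschitz bound gives \eqref{E:convex} as soon as $C\ge2/\delta$.

(ii) Given $x,z\in M$, write $z=\exp_xv$ with $\|v\|=d(x,z)$. By \eqref{E:bilip} and \eqref{E:exp} we have $z-x=v+O(|z-x|^2)$, which is the claim for $M$. Now let $x,z\in L^-$. Every $g$-unit normal $u$ to $L^-$ at $x$ is the initial vector of a gradient line, so \eqref{E:convex} with $t=0$ gives $g(u,v)\le C\|v\|^2$. The $g$-normal component of $v$ is therefore $O(|z-x|^2)$, which proves the claim for $L^-$. For $L^+$, replace $\rho$ by $\pi-\rho$.
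\end{proof}

From this we will deduce that a height function is determined, up to diffeomorphism, by a rough knowledge of its graph $\{(x,\rho(x))\mid x\in M\}\subset\RR^{N+1}$.

\begin{proposition}\label{P:stable}
There is a uniform $\eps>0$ with the following property. If $(M_0,g_0,\rho_0)$ and $(M_1,g_1,\rho_1)$ are as above and the graphs of $\rho_0$ and $\rho_1$ have Hausdorff distance at most $\eps$, then $\rho_1\circ\Phi=\rho_0$ for some diffeomorphism $\Phi\colon M_0\to M_1$.
\end{proposition}

This implies Theorem~\ref{T:height}. Indeed, cover $[-C,C]^N\times[0,\pi]$ by finitely many sets of diameter at most $\eps$, say $m$ of them. Two graphs that meet the same members of the cover have Hausdorff distance at most $\eps$. So there are at most $2^m$ foliated diffeomorphism types.

\begin{proof}[Proof of Proposition~\ref{P:stable}]
Throughout, $\eps$ is taken smaller than finitely many uniform positive constants. By \eqref{E:dist} and \eqref{E:bilip}, the hypothesis implies that the Hausdorff distances between $M_0$ and $M_1$, and between $L_0^\pm$ and $L_1^\pm$, are $O(\eps)$. All these submanifolds are $C$-flat, so Lemma~\ref{L:reach} applies to each of the three pairs, with a uniform multiple of $\eps$ in place of $\eps$.

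\smallskip
\emph{Step 1: a diffeomorphism that matches the extremal leaves.}
Write $\Pi_i^\pm$ for the nearest-point projection onto $L_i^\pm$. Fix a smooth function $\chi\colon\RR\to[0,1]$, depending only on $C$, that equals $1$ near $0$ and is supported in $(-\frac1{4C},\frac1{4C})$. Define a smooth map $V\colon\RR^N\to\RR^N$ by
\[
V(y)\coloneqq\sum_\pm\chi\big(\dist(y,L_0^\pm)\big)\cdot(\Pi_1^\pm-\id)(\Pi_0^\pm y).
\]
The two summands have disjoint supports, since $\dist(L_0^-,L_0^+)\ge\pi/C$. We have $V=O(\eps)$. Moreover, $dV=O(\sqrt\eps)$ by Lemma~\ref{L:reach}, because $d\Pi_0^\pm$ takes values in $TL_0^\pm$. Now put
\[
\phi\colon M_0\to M_1,\qquad\phi(y)\coloneqq\Pi_{M_1}\big(y+V(y)\big).
\]
Lemma~\ref{L:reach}, applied to $A=M_1$ and $B=M_0$, gives
\begin{equation}\label{E:phi}
\phi(y)=y+O(\eps),\qquad d\phi(w)=w+O(\sqrt\eps\,|w|)\qquad\text{for }w\in T_yM_0.
\end{equation}
Integrating along a minimizing $g_0$-geodesic and using \eqref{E:bilip}, we obtain
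\begin{equation}\label{E:chord}
\phi(x)-\phi(y)=x-y+O(\sqrt\eps\,|x-y|)\qquad\text{for }x,y\in M_0.
\end{equation}
So $\phi$ is an injective immersion between closed connected $n$-manifolds, and hence a diffeomorphism. On $L_0^\pm$ it agrees with $\Pi_1^\pm$, so it embeds $L_0^\pm$ into $L_1^\pm$. Thus $\dim L_0^\pm\le\dim L_1^\pm$, and equality holds by symmetry. As $L_1^\pm$ is connected, $\phi(L_0^\pm)=L_1^\pm$.

It follows that $\tilde\rho\coloneqq\rho_1\circ\phi$ is a height function on $(M_0,\phi^*g_1)$ with the same extremal leaves as $\rho_0$. With $c\coloneqq1/(2C^2)\le1/2$, it satisfies
\begin{equation}\label{E:values}
\tilde\rho\ge c\,\rho_0\qquad\text{and}\qquad\tilde\rho=\rho_0+O(\eps).
\end{equation}
The first estimate follows from \eqref{E:dist}, since $d(\phi(x),\phi(y))\ge c\,d(x,y)$ by \eqref{E:bilip} and \eqref{E:chord}. The second follows from \eqref{E:phi}, since the graphs are $\eps$-close and $\rho_1$ is $1$-Lipschitz.

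\smallskip
\emph{Step 2: the function $\tilde\rho$ increases along the gradient lines of $\rho_0$.}
Let $y\in M_0\setminus L_0$ and $w\coloneqq\nabla\rho_0(y)$. We claim that $d\tilde\rho(w)>0$. Replacing both $\rho_i$ by $\pi-\rho_i$ changes neither $\phi$ nor the claim, so we may assume $\rho_0(y)\le\pi/2$. Then $0<\tilde\rho(y)\le2$. Go down the gradient line through $y$ to the point
\[
x\coloneqq\exp_y(-sw),\qquad\text{where }s\coloneqq\min\{\rho_0(y),\sqrt\eps\}.
\]
Then
\begin{equation}\label{E:drop}
\tilde\rho(y)-\tilde\rho(x)\ge cs.
\end{equation}
Indeed, if $s=\rho_0(y)$, then $\tilde\rho(x)=0$ and this is the first part of \eqref{E:values}. If $s=\sqrt\eps$, then by the second part the left side is $\sqrt\eps+O(\eps)\ge s/2$.

In $M_1$, write $\phi(x)=\exp_{\phi(y)}v$ with $\|v\|=d(\phi(x),\phi(y))=O(s)$. Note that $s^2\le s\sqrt\eps$. Using in turn \eqref{E:exp} for $M_1$, \eqref{E:chord}, \eqref{E:exp} for $M_0$, and \eqref{E:phi}, we find that
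\[
v\ \approx\ \phi(x)-\phi(y)\ \approx\ x-y\ \approx\ -sw\ \approx\ -s\,d\phi(w),
\]
where each error is $O(s\sqrt\eps)$. The first and last vectors lie in $T_{\phi(y)}M_1$. Hence \eqref{E:drop}, together with \eqref{E:convex} for $\rho_1$ at $\phi(y)$, gives
\[
cs\ \le\ \rho_1(\phi(y))-\rho_1(\phi(x))\ \le\ -d\rho_1(v)+C\|v\|^2\ =\ s\,d\tilde\rho(w)+O(s\sqrt\eps).
\]
Dividing by $s$ shows that $d\tilde\rho(w)\ge c/2$ for small $\eps$, which proves the claim.

Lemma~\ref{L:moser} now provides a diffeomorphism $\psi$ of $M_0$ with $\tilde\rho\circ\psi=\rho_0$, and we set $\Phi\coloneqq\phi\circ\psi$.
\end{proof}

\section{Geometric background}\label{S:background}

It remains to prove the two lemmas of Section~\ref{SS:bounded}. Neither involves foliations, and neither is new. Embedding manifolds by cut-off distance functions, and comparing nearby images by normal projection, is Gromov's method \cite{Gro81}, worked out by Katsuda \cite{Kat85}. Part (i) of Lemma~\ref{L:reach} goes back to Federer \cite{Fed59}, and estimates like part (ii) are common in manifold reconstruction (see e.g.\ \cite{FIKLN20}).

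\begin{proof}[Proof of Lemma~\ref{L:embedding}]
Fix a smooth nondecreasing function $h$ on $[0,\infty)$ that equals $t^2$ on $[0,2\delta]$ and is constant on $[3\delta,\infty)$. By \eqref{E:comparison}, the smooth functions $F_p\coloneqq h(d(p,-))$, their gradients, and their Hessians are bounded by a uniform constant $K$. Put $\eta\coloneqq\delta/(4+3K)$, and choose a maximal $\eta$-separated subset $\mathcal N\subset M$. By Bishop--Gromov volume comparison, its cardinality has a uniform bound $N$. Let $F\colon M\to\RR^N$ have the coordinates $F_p$ for $p\in\mathcal N$, padded with zeros.

The bound $K$ shows that $F$ is uniformly bounded and satisfies \eqref{E:exp} and the upper estimate in \eqref{E:bilip}. We prove the lower estimate, which also shows that $F$ is an embedding. Let $t\coloneqq d(x,z)$.

If $t\ge3\eta$, take $p\in\mathcal N$ within $\eta$ of $x$. Then $F_p(z)-F_p(x)\ge3\eta^2\ge(3\eta^2/r)\,t$.

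If $t<3\eta$, write $z=\exp_x(tw)$ with $\|w\|=1$, and take $p\in\mathcal N$ within $\eta$ of $\exp_x(\delta w)$. Then $\|\exp_x^{-1}(p)-\delta w\|\le2\eta$ by \eqref{E:comparison}. As $\nabla F_p(x)=-2\exp_x^{-1}(p)$, Taylor's formula gives
\[
F_p(x)-F_p(z)\ge(2\delta-4\eta)t-Kt^2\ge\delta t.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:reach}]
(i) Letting $z$ tend to $x$ in the definition of flatness shows that unit speed geodesics of $A$, for the metric induced from $\RR^N$, have acceleration at most $2C$. Equivalently, the shape operator of a normal vector $v$ at $x\in A$ satisfies $|S_v|\le2C|v|$. Flatness also gives, for all $z\in A$,
\[
|x+v-z|^2\ge|v|^2+(1-2C|v|)\,|z-x|^2.
\]
For $|v|<1/(2C)$, the unique point of $A$ nearest to $x+v$ is therefore $x$. So $(x,v)\mapsto x+v$ is a bijection from the open normal disc bundle of radius $1/(2C)$ onto the open $1/(2C)$-neighbourhood of $A$. Along a curve in this bundle, the component of $(x+v)'$ tangent to $A$ is $(1-S_v)x'$, and $1-S_v$ is invertible. Hence the bijection is a diffeomorphism, and
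\[
(d\Pi_A)_{x+v}=(1-S_v)^{-1}P_x,
\]
where $P_x$ is the orthogonal projection onto $T_xA$. This proves (i).

(ii) Assume $|w|=1$ and put $p\coloneqq\Pi_A(y)$. Since $|y-p|\le2\eps$, the last formula gives $(d\Pi_A)_y=P_p+O(\eps)$. The geodesic of $B$ with initial vector $w$ has acceleration at most $2C$, so at time $\sqrt\eps$ it is at $x+\sqrt\eps\,w+O(\eps)$. Hence there is a point $z\in A$ with $z-p=\sqrt\eps\,w+O(\eps)$. Flatness of $A$ now yields $\sqrt\eps\,|w-P_pw|=O(\eps)$, and (ii) follows.
\end{proof}

\end{document}
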